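\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathbf{d}}

\title{Hamilton-Pontryagin Integrators for Noncanonical Systems:\\
Minimal Phase Space \& Long-Time Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A noncanonical Hamiltonian system in $d$ dimensions is specified by a one-form $\theta$ and a Hamiltonian $H$. This paper decides whether such systems admit a general-purpose symplectic one-step method, meaning one that uses finitely many values of $\theta$, $H$ and their derivatives per step, with implicit equations allowed. They do not. The only such map that preserves $\dd\theta$ is the identity, and degenerate variational integrators exist neither for general $\theta$ nor for guiding-center motion with a general vector potential. More generally, a method with analytic defining equations that preserves a finitely computed modification of $\dd\theta$ needs a phase space of dimension at least $2d$. The proofs put an arbitrary formula into Hamilton-Pontryagin form and examine its highest multipliers.

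The bound $2d$ is attained by Hamilton-Pontryagin integrators of arbitrarily high order. For analytic systems their parasitic modes and energy error remain small for $\exp(c/\sqrt h)$ steps of size $h$.
\end{abstract}

\tableofcontents

\section{Introduction}

\paragraph{Overview.} The subject of this paper is the symplectic integration of systems with a Lagrangian that is linear in the velocity,
\begin{equation}\label{eq:L}
L(z,\dot z)=\theta(z)\cdot\dot z-H(z),\qquad z\in\R^d .
\end{equation}
When $\dd\theta$ is nondegenerate, the Euler-Lagrange equations are of first order and their flow $\varphi_t$ preserves $\dd\theta$. Guiding centers in plasmas, point vortices and Lotka-Volterra models are of this type. If $\dd\theta$ has constant coefficients, the implicit midpoint rule preserves it for every $H$. A long-standing problem is to find a method that does the same for every $\theta$, without being given Darboux coordinates.

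The idea used here is taken from \cite{BoMa2009}, who design integrators from the Hamilton-Pontryagin (HP) principle. A derivative is made an independent variable, and the kinematic relation that defines it is imposed by a multiplier. For \eqref{eq:L} the HP action is
\[
\underbrace{\int \big(\theta(z)\cdot v-H(z)\big)\,dt}_{\text{Lagrangian}}
\;+\;\underbrace{\int\langle p,\,dz-v\,dt\rangle}_{\text{kinematic constraint}} .
\]
Its discretizations are symplectic, but in the $2d$ variables $(z,p)$. The $d$ extra variables carry parasitic modes, and much work has gone into removing them.

We show that they cannot be removed, by applying the same idea to the \emph{data} of the problem. Regard the components $\theta_i$ and their partial derivatives $\theta_{i\alpha}$ as independent variables. Any formula for functions $P_k,Q_k$ of these variables that satisfy $\sum \dd P_k\wedge \dd Q_k=\dd\theta$ for every $\theta$ turns out to have the shape
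\[
\sum_k P_k\,\dd Q_k=\dd S+\underbrace{\theta\cdot \dd z}_{\text{Lagrangian}}
+\underbrace{\sum_{i,\alpha}\lambda^{i\alpha}\Big(\dd\theta_{i\alpha}-\sum_j\theta_{i,\alpha+e_j}\dd z^j\Big)}_{\text{kinematic constraints}} .
\]
The multipliers of highest order supply an independent momentum for each of the $d$ coordinates $z^j$. Hence there are at least $d$ pairs $(P_k,Q_k)$, whereas a Darboux chart has $d/2$. A symplectic integrator can be converted into such a formula, and this leads to the following results.
\begin{itemize}
\item A map that is computed from finitely many point values and preserves $\dd\theta$ for an open set of $\theta$ is the identity (Theorem~\ref{thm:exact}).
\item There is no general-purpose degenerate variational integrator (Theorem~\ref{thm:dvi}).
\item If modified forms and extra variables are allowed, the dimension of the phase space is at least $2d$. For the four-dimensional guiding-center system it is at least six (Theorem~\ref{thm:dim}).
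\item Dimension $2d$ suffices for methods of any order that are stable over exponentially long times (Theorem~\ref{thm:stable}).
\end{itemize}

\section{Background and Setting}

This section reviews the existing approaches and identifies the ideas borrowed from them.

\paragraph{Poisson Integrators.} The classical methods for a nonconstant symplectic or Poisson structure use something special about it, such as an explicit Darboux transformation, an integrable splitting or a Lie group; see \cite{Ka2004} and \cite[Ch.~VII]{HaLuWa2006}. The construction of \cite{Co2023} applies to any Poisson manifold, but takes a local symplectic groupoid as input. None of these is a recipe in terms of point values of a general structure.

\paragraph{Variational Integrators for Degenerate Lagrangians.} Direct discretizations of \eqref{eq:L} were introduced for vortices by \cite{RoMa2002} and for guiding centers by \cite{QiGu2008}. They are in general two-step methods, whose parasitic modes may grow. \cite{TyDe2019} analyze variational partitioned Runge-Kutta (VPRK) methods for \eqref{eq:L}, which behave well when $\theta$ is linear. \cite{Kr2017} combines such methods with projections onto the constraint $p=\theta(z)$.

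\cite{El2018} observed that the parasitic modes disappear if the mixed Hessian of the discrete Lagrangian has half the full rank. The resulting \emph{degenerate variational integrators} (DVIs) are one-step methods that preserve a modified symplectic form. They were raised to second order by \cite{BuFiEl2022} and are used, for example, in \cite{Cou2025}. These constructions require coordinates and a gauge in which half the components of $\theta$ vanish. To our knowledge, it has remained open whether this requirement can be dropped.

\paragraph{Stable Embeddings.} Another approach keeps the extra variables and stabilizes them. \cite{BuHi2021} embed a noncanonical system as the slow motion of a light charged particle, using a metric compatible with $\dd\theta$. \cite{BuHiLe2023} build a symplectic map on the doubled space in this way. They control its fast modes by a discrete version of the adiabatic invariant of \cite{Kru1962}, valid to all orders in the small parameter. The compatible metric and the adiabatic invariant in \S5 come from these works. What \S5 adds is arbitrary order from point values, with an estimate over exponentially long times. Its analytical tools are due to \cite{Ne1984} and \cite{BeGi1994}.

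\paragraph{Nonexistence Theorems.} Known obstructions concern the simultaneous preservation of energy and symplectic form \citep{GeMa1988}, or particular classes of methods such as B-series \citep{IsQuTs2007}. The lower bounds below assume no energy conservation, series structure or equivariance. Their proof uses the standard local exactness of the variational complex \citep[\S5.4]{Ol1993}, of which the case needed is proved here. Arguing on the highest derivative present is in the spirit of the theorem of \cite{Ba1876} on contact transformations.

\paragraph{Organization of the Paper.} In \S3 finite formulas are defined and the rank inequality for HP forms is proved. In \S4 it is applied to integrators. In \S5 the stable integrators of minimal dimension are constructed. The limits of the results are discussed in \S6.

\section{HP Forms}

This section bounds the number of canonical variables needed to express a general exact two-form by point values of its potential.

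\paragraph{Two Families of Systems.} Let $M\subset\R^d$ be open, with $d\ge2$. The \emph{data} $D=(A,W)$ consist of a smooth one-form $A=\sum A_i\,\dd x^i$ and a smooth function $W$ on $M$. They determine a system \eqref{eq:L} in one of two ways.
\begin{description}
\item[General systems.] Here $d$ is even, $z=x$, $\theta=A$ and $H=W$.
\item[Guiding centers.] Here $d=3$ and $z=(x,v_\parallel)\in\R^4$. With $B=\operatorname{curl}A\ne0$ and a constant $\mu$,
\[
\theta=A+v_\parallel\,\frac{B}{|B|}\cdot\dd x,\qquad H=\tfrac12v_\parallel^2+\mu|B|+W .
\]
\end{description}
The lower bounds are local near a pair $(z_0,D_0)$ at which $\dd\theta$ is nondegenerate. For guiding centers we take $z_0$ on the slice $v_\parallel=0$, on which $\theta$ restricts to $A$.

\paragraph{Finite Formulas.} Write $j^rD(\xi)$ for the list of partial derivatives of $D$ at $\xi$ of order at most $r$.

\begin{definition}\label{def:formula}
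A \textbf{\emph{finite formula}} with finite-dimensional input $t$ is a square system
\begin{equation}\label{eq:E}
E\big(t,y,j^rD(\xi_1),\dots,j^rD(\xi_N)\big)=0
\end{equation}
for a finite-dimensional unknown $y$. The map $E$ is smooth and does not depend on $D$. The \textbf{\emph{evaluation points}} $\xi_i\in M$ and the output are among the components of $y$. The formula comes with a \textbf{\emph{base point}} $(t_0,D_0)$ and a solution $y_0$ there, at which the total derivative of \eqref{eq:E} with respect to $y$ is invertible. It is \textbf{\emph{analytic}} if $E$ and $D_0$ are real analytic.
\end{definition}

``Near the base point'' means that $|t-t_0|$ is small and that $D-D_0$ is small in some $C^l$ norm on some compact subset of $M$. There the implicit function theorem gives a unique solution $y(t;D)$ near $y_0$. It is smooth in $t$, and $y$ and $\partial_ty$ are continuous in $(t,D)$. For an analytic formula, $y(t;D_0+P)$ is analytic in $t$ and in the coefficients of a polynomial $P$ of given degree.

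Finite formulas are closed under composition and under solving further regular implicit equations. They are also closed under differentiation in $t$: differentiate \eqref{eq:E} and add $\partial_ty$ to the unknowns. Runge-Kutta, multiderivative and projection methods are finite formulas, as are variational integrators built on quadrature rules.

\paragraph{Kinematic Constraints on the Data.} Let $J^l$ be the space of $l$-jets of one-forms $a=\sum a_i\,\dd x^i$. Its coordinates are $x$ and $a_{i\alpha}$ with $|\alpha|\le l$, where $a_{i0}=a_i$. The relations $a_{i\alpha}=\partial^\alpha a_i$ are expressed by the one-forms
\[
\kappa_{i\alpha}=\dd a_{i\alpha}-\sum_j a_{i,\alpha+e_j}\,\dd x^j,\qquad|\alpha|<l .
\]
For a form or function $\eta$ on $J^l$, let $\eta[a]$ denote its pull-back by $x\mapsto(x,j^la(x))$. A \emph{box} is the product of a ball in $x$ with a ball about $0$ in the $a_{i\alpha}$.

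\begin{lemma}\label{lem:hp}
Let $\bar A$ be a fixed one-form, and let $\eta$ be a one-form on a box $\mathcal B\subset J^r$. Suppose that $\dd(\eta[a])=\dd(\bar A+a)$ wherever the $r$-jet of $a$ lies in $\mathcal B$. Then, on the preimage of $\mathcal B$ in some $J^l$, there are smooth functions $S$ and $\lambda^{i\alpha}$ with
\begin{equation}\label{eq:hpform}
\eta=\dd S+\sum_j(\bar A_j+a_j)\,\dd x^j+\sum_{i,\,|\alpha|<l}\lambda^{i\alpha}\kappa_{i\alpha}.
\end{equation}
\end{lemma}

\begin{proof}
The form $\beta[a]=\eta[a]-\bar A-a$ is closed. Its linearization $\mathcal L_a$ at $a$ is a linear differential operator with $\dd\circ\mathcal L_a=0$, whose coefficients are smooth functions of a finite jet of $a$. We claim that $\mathcal L_a=\dd\circ\mathcal N_a$ for a scalar-valued operator $\mathcal N_a$ of the same kind.

Let $\sum_j\ell_j(\zeta)\,\dd x^j$ be the top-order symbol of $\mathcal L_a$. From $\dd\circ\mathcal L_a=0$ we get $\zeta_k\ell_j=\zeta_j\ell_k$ for all $j,k$. Since $d\ge2$, it follows that $\ell_j(\zeta)=\zeta_jn(\zeta)$ for a polynomial symbol $n$, whose coefficients are among those of $\ell_1$. In order zero this forces $\mathcal L_a=0$. In positive order, $\mathcal L_a-\dd\circ n(\partial)$ has lower order and is still annihilated by $\dd$. The claim follows by induction.

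Choose $S_0(x)$ with $\dd S_0=\beta[0]$. Then
\[
\beta[a]=\beta[0]+\int_0^1\mathcal L_{\tau a}\,a\,d\tau=\dd(S[a]),\qquad
S[a]=S_0+\int_0^1\mathcal N_{\tau a}\,a\,d\tau .
\]
Thus $\eta-\dd S-\sum(\bar A_j+a_j)\dd x^j$ is a one-form on some $J^l$ whose pull-back vanishes for every $a$. Expand it in the coframe consisting of the $\dd x^j$, the $\kappa_{i\alpha}$, and the $\dd a_{i\alpha}$ with $|\alpha|=l$. The derivatives of $a$ of order $l+1$ at a point are arbitrary. So the coefficients of the last group vanish, and then so do those of the $\dd x^j$.
\end{proof}

We call \eqref{eq:hpform} an \emph{HP form}. No choice of multipliers can lower its rank.

\begin{lemma}\label{lem:rank}
If $\eta$ is an HP form, then $\dd\eta$ has rank at least $2d$ at some point.
\end{lemma}

\begin{proof}
If all multipliers vanish identically, then $\dd\eta=\sum\dd(\bar A_j+a_j)\wedge\dd x^j$, which has rank $2d$. Otherwise let $\nu$ be the largest $|\alpha|$ for which some $\lambda^{i\alpha}$ is not identically zero. Fix a point at which such a multiplier is nonzero.

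Let $\mathcal V$ be the subspace of the tangent space on which $\kappa_{i\alpha}=0$ for all $|\alpha|\le\nu$. The $\dd x^j$ and the $\dd a_{i\alpha}$ with $|\alpha|>\nu$ are linear coordinates on $\mathcal V$. The remaining $\dd a_{i\alpha}$ restrict to combinations of the $\dd x^j$. All terms $\dd\lambda^{i\alpha}\wedge\kappa_{i\alpha}$ vanish on $\mathcal V$, so
\[
\dd\eta|_{\mathcal V}=\sum_{j=1}^d\Pi_j\wedge\dd x^j,\qquad
\Pi_j\equiv-\sum_{i,\,|\alpha|=\nu}\lambda^{i\alpha}\,\dd a_{i,\alpha+e_j}\pmod{\dd x^1,\dots,\dd x^d}.
\]
Suppose that $\sum c_j\Pi_j\equiv0$ modulo the $\dd x^j$. Replacing $\dd a_{i\beta}$ by the monomial $\zeta^\beta$, for each $i$ separately, gives
\[
\Big(\sum_jc_j\zeta_j\Big)\Big(\sum_{|\alpha|=\nu}\lambda^{i\alpha}\zeta^\alpha\Big)=0 .
\]
The second factor is a nonzero polynomial for some $i$, so $c=0$. Hence the $2d$ forms $\Pi_j,\dd x^j$ are independent on $\mathcal V$, and $\dd\eta|_{\mathcal V}$ has rank $2d$.
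\end{proof}

\paragraph{Several Evaluation Points.} A finite formula may sample the data at many implicitly determined points. Freezing the data at all but one of them reduces it to the previous case.

\begin{theorem}\label{thm:chart}
Let $\sigma$ be a closed two-form on an open subset of $\R^m$, not depending on the data. Let $\Psi(x;A)\in\R^m$ be a finite formula with
\[
\Psi(\cdot\,;A)^*\sigma=\dd A
\]
for all $(x,A)$ near its base point $(x_0,A_0)$. Then $\sigma$ has rank at least $2d$ at points arbitrarily close to $\Psi(x_0;A_0)$. In particular $m\ge2d$.
\end{theorem}

\begin{proof}
Start with any small open neighborhood $\mathcal U$ of the base point. For $i=1,\dots,N$ in turn, either $\xi_i(x;A)=x$ throughout $\mathcal U$, or we replace $\mathcal U$ by its nonempty open subset on which $\xi_i(x;A)\ne x$. Let $\mathcal I$ be the set of indices of the first kind. Fix $(\bar x,\bar A)\in\mathcal U$, and a closed ball about $\bar x$ that contains no $\xi_i(\bar x;\bar A)$ with $i\notin\mathcal I$.

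Given $(x,j)\in J^r$, let $q_{x,j}$ be the polynomial one-form of degree at most $r$ with jet $j$ at $x$. Modify \eqref{eq:E} by using the data $\bar A+q_{x,j}$ in the evaluations with $i\in\mathcal I$, and $\bar A$ in the others. At $(x,j)=(\bar x,0)$ this is the original system for $\bar A$. It therefore has a locally unique smooth solution, whose output we call $\psi(x,j)$.

Now let $a$ be small and supported in the ball, and let $x$ be near $\bar x$. For the data $\bar A+a$, the points $\xi_i$ with $i\in\mathcal I$ equal $x$, and the others lie outside the ball. So $y(x;\bar A+a)$ solves the modified system with $j=j^ra(x)$, and uniqueness gives
\[
\Psi(x;\bar A+a)=\psi(x,j^ra(x)).
\]
Hence $(\psi^*\sigma)[a]=\dd(\bar A+a)$. At a given point this identity involves only the $(r+1)$-jet of $a$. Every small jet near $\bar x$ is realized by a polynomial times a fixed cutoff, so the identity holds on a box in $J^{r+1}$. On this box $\psi^*\sigma=\dd\eta$ for some $\eta$. By Lemmas~\ref{lem:hp} and~\ref{lem:rank}, a pull-back of $\sigma$ has rank at least $2d$ at some point. So $\sigma$ has rank at least $2d$ at the image of that point.
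\end{proof}

The bound is attained by $\Psi(x;A)=(x,A(x))$ with $\sigma=\sum\dd p_j\wedge\dd x^j$, which is the Legendre transform of \eqref{eq:L}.

\section{Symplectic Integrators from Point Values}

This section derives three lower bounds from Theorem~\ref{thm:chart}. The first two need only smooth formulas.

\paragraph{Methods that Preserve $\dd\theta$.} Consider general systems. The step size and the Hamiltonian are fixed and absorbed into $E$.

\begin{theorem}\label{thm:exact}
Let $\Phi(z;\theta)\in M$ be a finite formula with $\Phi(\cdot\,;\theta)^*\dd\theta=\dd\theta$ for all $(z,\theta)$ near its base point. Then $\Phi(z;\theta)=z$ near the base point.
\end{theorem}

\begin{proof}
Suppose that $\Phi(\bar z;\bar\theta)\ne\bar z$. Choose a cutoff $\chi$ equal to $1$ near $\bar z$ and to $0$ near $\Phi(\bar z;\bar\theta)$. Then
\[
\Psi(z;\theta)=\Phi\big(z;\bar\theta+\chi(\theta-\bar\theta)\big)
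\]
is a finite formula based at $(\bar z,\bar\theta)$, and $\Psi(\cdot\,;\theta)^*\dd\bar\theta=\dd\theta$ near that point. Theorem~\ref{thm:chart} gives $d\ge2d$, which is false.
\end{proof}

The Poisson matrix of $\dd\theta$ and its derivatives are functions of a jet of $\theta$. So the theorem also excludes a general-purpose Poisson integrator that uses finitely many values of the structure matrix, the Hamiltonian and their derivatives.

\paragraph{Degenerate Variational Integrators.} A consistent discrete Lagrangian for \eqref{eq:L} reduces at $h=0$ to a function
\begin{equation}\label{eq:L0}
L_0(z,z')=\theta(z)\cdot(z'-z)+S(z')-S(z)+O(|z'-z|^2),
\end{equation}
where $S$ is a gauge term that may depend on the data. Write $\partial_1,\partial_2$ for the derivatives in $z,z'$.

\begin{theorem}\label{thm:dvi}
For either family, let $L_0(z,z';D)$ be a finite formula based at $(z_0,z_0,D_0)$ and satisfying \eqref{eq:L0}. If $\partial_1\partial_2L_0$ has constant rank $n$ near the base point, then $n\ge d$. In particular, its rank cannot be everywhere at most half the dimension of the phase space, as a DVI requires.
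\end{theorem}

\begin{proof}
Choose a nonzero $n\times n$ minor, and write $z=(q,\hat q)$, where $q$ lists the $n$ components of $z$ that occur in it. For fixed $z'$ the map $z\mapsto\partial_2L_0(z,z')$ has constant rank $n$. Hence there is a locally unique $Q=Q(z,z';D)\in\R^n$ with
\[
\partial_2L_0(z,z')=\partial_2L_0\big((Q,\hat q_0),z'\big).
\]
It is determined by the $n$ equations that occur in the minor, so it is a finite formula. So is $P=-\partial_qL_0((Q,\hat q_0),z')$. By the chain rule,
\[
\partial_2L_0(z,z')\cdot\dd z'=\dd\big[L_0((Q,\hat q_0),z')\big]+P\cdot\dd Q .
\]
On the diagonal the left side is $\theta+\dd S$, so there $\dd\theta=\sum_{k=1}^n\dd P_k\wedge\dd Q_k$. Fix $W=W_0$, and for guiding centers set $v_\parallel=0$. Theorem~\ref{thm:chart} gives $2n\ge2d$.

For the last assertion, the rank of $\dd(\partial_2L_0\cdot\dd z')$ is twice that of $\partial_1\partial_2L_0$, and this form restricts to the nondegenerate form $\dd\theta$ on the diagonal. So near the base point the mixed Hessian has at least half the full rank. If it also had at most half, its rank would be constant, equal to $d/2$ for general systems and to $2$ for guiding centers. Both numbers are less than $d$.
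\end{proof}

An upper bound on the rank that holds for $h>0$ persists at $h=0$. The theorem therefore rules out DVIs for both families.

\paragraph{Modified Forms and Extra Variables.} We now allow a state space of any dimension and an invariant form that depends on the step size and the data. The form may be degenerate, and the method need not be variational. To admit fractional powers of the step size, write $h=\eps^\gamma$ with an integer $\gamma\ge1$.

\begin{definition}\label{def:int}
A \textbf{\emph{finite symplectic integrator of dimension $m$}} consists of three analytic finite formulas: a starting map $\iota_\eps(z;D)\in\R^m$, a step $\Phi_\eps(w;D)\in\R^m$, and a two-form $\sigma_\eps(w;D)$ on $\R^m$. Their inputs include $\eps$. They are based at $\eps=0$, $D_0$, and $z_0$ or $w_0=\iota_0(z_0;D_0)$. Near the base point, for $\eps\ge0$, they satisfy:
\begin{enumerate}
\item[(S1)] $\sigma_\eps$ is closed and $\Phi_\eps^*\sigma_\eps=\sigma_\eps$;
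\item[(S2)] $\iota_0^*\sigma_0=\dd\theta$, and every evaluation point of $\sigma_0$ at $\iota_0(z)$ is the position $x$ of $z$;
\item[(S3)] $\Phi_\eps\circ\iota_\eps=\iota_\eps\circ\varphi_h+o(h)$, locally uniformly in $z$.
\end{enumerate}
\end{definition}

Conditions (S2) and (S3) express consistency of the form and of the step. The proof of the next theorem runs the method for a few steps, from a place where the data are general to a place where they are frozen.

\begin{theorem}\label{thm:dim}
For either family, suppose that the velocity $\dot x_0$ of the position at $(z_0,D_0)$ is nonzero. Then for every finite symplectic integrator, $\sigma_0(\cdot\,;D_0)$ has rank at least $2d$ at points arbitrarily close to $w_0$. In particular, $m\ge2d$.
\end{theorem}

\begin{proof}
\emph{Step 1: the evaluation points move.} Use the data $D_0$ and put $w_k(\eps)=\Phi_\eps^k(\iota_\eps(z_0))$. By (S3), for each fixed $k$ we have $w_k(0)=w_0$ and $w_k(\eps)=\iota_\eps(\varphi_{kh}(z_0))+o(h)$. Let $\xi_i(\eps,z)$ be the $i$th evaluation point of $\sigma_\eps$ at $\iota_\eps(z)$. By (S2), $\xi_i(0,z)=x$. Hence the $i$th evaluation point of $\sigma_\eps$ at $w_k(\eps)$ is
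\[
\xi_i(\eps,z_0)+kh\,\dot x_0+o(h).
\]
For each pair $(i,j)$ there is at most one $k$ for which this equals $\xi_j(\eps,z_0)$ identically in $\eps$. Fix $k\ge1$ different from all these values.

\emph{Step 2: a formula with mixed data.} List all evaluations made in computing $\sigma_\eps$ at $w_0(\eps)$, the $k$ steps, and $\sigma_\eps$ at $w_k(\eps)$. Their points are analytic functions of $\eps$. Call an evaluation \emph{free} if its point is identically equal to some $\xi_j(\eps,z_0)$, and \emph{frozen} otherwise. The evaluations of $\sigma_\eps$ at $w_0(\eps)$ are free, and those at $w_k(\eps)$ are frozen. Since zeros of a nonzero analytic function are isolated, no free point equals a frozen point when $\eps>0$ is small.

Define $F_\eps(w;D)$ by the equations for the $k$ steps, with $D$ in the free evaluations and $D_0$ in the frozen ones. For $D=D_0$ these are the original equations. So $F$ is an analytic finite formula based at $(0,w_0,D_0)$. We claim that
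\begin{equation}\label{eq:transport}
F_\eps(\cdot\,;D)^*\,\sigma_\eps(\cdot\,;D_0)=\sigma_\eps(\cdot\,;D)
\end{equation}
on a convex neighborhood $\mathcal U$ of the base point on which both sides are defined.

\emph{Step 3: proof of \eqref{eq:transport}.} Let $D=D_0+P$, with $P$ a polynomial of degree at most $n$. Fix a small $\eps_1>0$. Choose a cutoff $\chi$ equal to $1$ near the free points and to $0$ near the frozen points at $\eps_1$. For $(\eps,w,P)$ close enough to $(\eps_1,w_0(\eps_1),0)$, all evaluation points stay in these two regions, and $D'=D_0+\chi P$ is near $D_0$. By uniqueness of solutions, $F_\eps(w;D)=\Phi_\eps^k(w;D')$. For the same reason, $\sigma_\eps(\cdot\,;D')$ equals $\sigma_\eps(\cdot\,;D)$ at $w$ and equals $\sigma_\eps(\cdot\,;D_0)$ at $F_\eps(w;D)$. Applying (S1) $k$ times with the data $D'$ proves \eqref{eq:transport} on a nonempty open set of $(\eps,w,P)$.

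Both sides are analytic in $(\eps,w,P)$. So \eqref{eq:transport} holds on the whole convex set where $(\eps,w,D_0+P)\in\mathcal U$. The degree $n$ is arbitrary and polynomials are dense, so it holds on $\mathcal U$ by continuity.

\emph{Step 4: conclusion.} Set $\eps=0$ and $\Psi(z;D)=F_0(\iota_0(z;D);D)$. By \eqref{eq:transport} and (S2),
\[
\Psi(\cdot\,;D)^*\sigma_0(\cdot\,;D_0)=\dd\theta,\qquad\Psi(z_0;D_0)=w_0 .
\]
The form $\sigma_0(\cdot\,;D_0)$ is closed and does not depend on $D$. Fix $W=W_0$, set $v_\parallel=0$ for guiding centers, and apply Theorem~\ref{thm:chart}.
\end{proof}

\paragraph{Examples.} Theorem~\ref{thm:dim} has the following special cases.
\begin{description}
\item[(a) One-step methods.] Take $m=d$ and $\iota_\eps=\mathrm{id}$. No consistent analytic one-step method for general systems preserves a modified form $\dd\theta+O(h)$ that is computed by an analytic finite formula from nearby values. This covers methods that take a variational step and project back onto $p=\theta(z)$.
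\item[(b) Partial removal of parasitic modes.] The dimensions $d<m<2d$ are excluded too. So is any larger scheme whose invariant form has rank below $2d$.
\item[(c) Guiding centers.] At $v_\parallel=0$ the velocity $\dot x_0$ is the drift $B\times\nabla(\mu|B|+W)/|B|^2$. Wherever it is nonzero, a finite symplectic integrator needs six variables, as many as the full particle orbit.
\end{description}

\section{Stabilized VPRK Integrators}

This section shows that dimension $2d$ is enough for general systems, with any order of accuracy and with control of the parasitic modes.

\paragraph{The Penalized Lagrangian.} Put $\Omega_{ij}=\partial_i\theta_j-\partial_j\theta_i$, so that \eqref{eq:L} yields $\dot z=X(z)$ with $X=\Omega^{-1}\nabla H$. The positive definite matrix $G=(\Omega^T\Omega)^{1/2}$ depends analytically on $\Omega$ and commutes with it. The matrix $J=\Omega G^{-1}$ satisfies $J^2=-I$. For $\eps>0$ define
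\[
L_\eps(z,v)=\theta\cdot v-H+\frac\eps2\,(v-X)^TG\,(v-X).
\]
This Lagrangian is regular, and its Hamiltonian is
\begin{equation}\label{eq:K}
K(z,p)=H+(p-\theta)\cdot X+\frac1{2\eps}(p-\theta)^TG^{-1}(p-\theta).
\end{equation}
Write $p=\theta(z)+\eps u$. Then $K=H+\eps K_1$ with $K_1(z,u)=u\cdot X+\frac12u^TG^{-1}u$. Hamilton's equations give $\dot z=X+G^{-1}u$ and $\eps\dot u=\Omega\dot z-\nabla H-\eps\nabla_zK_1$. In the variables $(z,u)$ the vector field is therefore
\begin{equation}\label{eq:f}
f=\eps^{-1}R+g,\qquad R=(0,\,J(z)u),\qquad g=(X+G^{-1}u,\,-\nabla_zK_1).
\end{equation}
The set $u=0$ is invariant, and the motion on it is exactly $\dot z=X$. The flow of $R$ is the circle action $r_t(z,u)=(z,\,u\cos t+Ju\sin t)$.

\paragraph{The Discrete HP Principle.} Let $(a_{ij},b_i)$ be the $s$-stage Gauss tableau.

\begin{definition}
The \textbf{\emph{stabilized VPRK integrator}} is defined by the critical points, with $\eps=\sqrt h$, of the action sum
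\begin{multline*}
\sum_k\Big[\sum_ihb_iL_\eps(Z_k^i,V_k^i)
+\sum_i\Big\langle\Lambda_k^i,\,Z_k^i-z_k-h\sum_ja_{ij}V_k^j\Big\rangle\\
+\Big\langle p_{k+1},\,z_{k+1}-z_k-h\sum_jb_jV_k^j\Big\rangle\Big].
\end{multline*}
It is started at $p_0=\theta(z_0)$.
\end{definition}

Let $L^i$ stand for $L_\eps$ at $(Z_k^i,V_k^i)$. Varying $Z_k^i$ gives $\Lambda_k^i=-hb_i\,\partial_zL^i$. Varying $z_k$ and $V_k^i$, and using $b_ia_{ij}+b_ja_{ji}=b_ib_j$, gives
\[
p_{k+1}=p_k+h\sum_jb_j\,\partial_zL^j,\qquad
\partial_vL^i=p_k+h\sum_ja_{ij}\,\partial_zL^j .
\]
Together with the kinematic constraints, this is the Gauss method for $K$ in the variables $(z,p)$. It preserves $\sigma=\sum\dd p_j\wedge\dd z^j$.

The function $hK$ is a polynomial in $\eps$ that vanishes at $\eps=0$. Hence, for analytic $D_0$, the step is an analytic finite formula in the $2$-jets of $\theta$ and $H$ at $s$ points, and its local error is $O(\eps^{2s+1})=o(h)$. With $\iota_\eps(z)=(z,\theta(z))$ it satisfies Definition~\ref{def:int} with $m=2d$. Thus \emph{the least dimension of a finite symplectic integrator for general systems is exactly $2d$}.

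\paragraph{Backward Error Analysis.} From now on $\theta$ and $H$ are real analytic, $\Omega$ is invertible, and $\mathcal K\subset M$ is compact. The letters $c,C$ denote positive constants independent of $h$. We use the following result of \cite[Theorems IX.3.2, IX.7.2, IX.7.5 and IX.7.6]{HaLuWa2006}.

\begin{theorem}\label{thm:bea}
There are $c,C>0$, depending only on $s$, with the following property. Let $f$ be the vector field of a real analytic Hamiltonian. Suppose that it is holomorphic and bounded by $\Lambda$ on the complex $2\rho$-neighborhood of $\mathcal O\subset\R^{2d}$, and that $h\Lambda\le c\rho$. Then on the complex $\rho/2$-neighborhood there is a holomorphic field $\tilde f$ with
\[
|\tilde f-f|\le C\Lambda\,(h\Lambda/\rho)^{2s},
\]
which at real points is the Hamiltonian field of a function $\tilde K$. On $\mathcal O$, one Gauss step differs from the time-$h$ flow of $\tilde f$ by at most $Ch\Lambda\,e^{-c\rho/(h\Lambda)}$.
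\end{theorem}

\paragraph{Averaging.} For complex $(z,u)$ and small $\rho$ let
\[
\mathcal D_\rho=\Big\{(z,u):\ \operatorname{dist}(z,\mathcal K)+\max_{t\in\R}|u\cos t+J(z)u\sin t|<\rho\Big\}.
\]
These sets are invariant under $r_t$ and convex in $u$. The defining function is Lipschitz, so the distance from $\mathcal D_{\rho-\delta}$ to the complement of $\mathcal D_\rho$ is at least $c\delta$. For a vector field $Y$ put
\[
\langle Y\rangle=\frac1{2\pi}\int_0^{2\pi}r_t^*Y\,dt,\qquad
\mathcal SY=\frac1{2\pi}\int_0^{2\pi}(t-\pi)\,r_t^*Y\,dt .
\]
Both operators are bounded in the supremum norm on $\mathcal D_\rho$, and integration by parts gives $[R,\mathcal SY]=Y-\langle Y\rangle$. The next lemma is the averaging scheme of \cite{Ne1984}, with the additional properties needed here.

\begin{lemma}\label{lem:avg}
Fix a small $\rho$ and a bound $\beta$. For small $\eps$ and every holomorphic field $Y$ on $\mathcal D_{3\rho}$ with $|Y|\le\beta$, there is a holomorphic map $T_Y:\mathcal D_\rho\to\mathcal D_{3\rho}$ such that
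\[
T_Y=\mathrm{id}+\eps\,\mathcal SY+O(\eps^2),\qquad
T_Y^*(\eps^{-1}R+Y)=\eps^{-1}R+\bar Y+Y_*,
\]
where $\bar Y$ is invariant under $r_t$ and $|Y_*|\le Ce^{-c/\eps}$. The constants are uniform in $Y$. The map $T_Y$ depends holomorphically on $Y$ and is real if $Y$ is. If $Y$ is tangent to $\{u=0\}$, then $T_Y$ fixes this set pointwise.
\end{lemma}

\begin{proof}
Start with $\bar Y_0=0$ and $Y_0=Y$. Given $\eps^{-1}R+\bar Y_j+Y_j$, let $\psi_\tau$ be the flow of $\eps\mathcal SY_j$. We have $[\eps\mathcal SY_j,\eps^{-1}R]=\langle Y_j\rangle-Y_j$. So the pull-back by $\psi_1$ has the same form, with $\bar Y_{j+1}=\bar Y_j+\langle Y_j\rangle$ and
\[
Y_{j+1}=(\psi_1^*-1)(\bar Y_j+Y_j)-\int_0^1(\psi_\tau^*-1)\big(Y_j-\langle Y_j\rangle\big)\,d\tau .
\]
Suppose that $\sum_{i\le j}|Y_i|\le2\beta$ and $\eps|Y_j|\le c\delta$. On the domain shrunk by $\delta$, Cauchy's estimate gives $|Y_{j+1}|\le C_1\eps|Y_j|/\delta$, with $C_1$ independent of $j$.

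Take $\delta=\rho$ in the first step, so that $|Y_1|=O(\eps)$. Then take $\lfloor\rho/(2C_1\eps)\rfloor$ steps with $\delta=2C_1\eps$. Each of them halves the bound on $Y_j$, so both suppositions persist and the final remainder is exponentially small. Let $T_Y$ be the composition of the maps $\psi_1$. The first is $\mathrm{id}+\eps\mathcal SY+O(\eps^2)$, and the others move points by $O(\eps^2)$ in total.

The number of steps does not depend on $Y$, and each step is holomorphic in $Y$ and preserves reality. If $Y_j$ is tangent to $\{u=0\}$, then $r_t^*Y_j=Y_j$ on that set, and so $\mathcal SY_j=0$ there. Thus $\psi_\tau$ fixes the set pointwise, and tangency passes to $\bar Y_{j+1}$ and $Y_{j+1}$ by induction.
\end{proof}

\paragraph{Long-Time Stability.} The two tools combine to give the main property of the method.

\begin{theorem}\label{thm:stable}
Let $s\ge2$. There are $c,C,h_0>0$ such that, for $h<h_0$, the stabilized VPRK integrator satisfies
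\[
|p_k-\theta(z_k)|\le Ch^s,\qquad
|H(z_k)-H(z_0)|\le Ch^{s-1/2},\qquad
|z_{k+1}-\varphi_h(z_k)|\le Ch^{s+1/2}
\]
for every $k\le\exp(c/\sqrt h)$ such that $z_0,\dots,z_k\in\mathcal K$. In particular it converges with order at least $s-\frac12$.
\end{theorem}

\begin{proof}
\emph{Step 1: the modified field.} Let $\mathcal O$ be a finite union of small open balls covering the graph of $\theta$ over $\mathcal K$. By \eqref{eq:K}, Theorem~\ref{thm:bea} applies with $\Lambda=C/\eps$ and a fixed radius. Since $h=\eps^2$, we get $|\tilde f-f|\le C\eps^{2s-1}$ in the variables $(z,p)$, and a step differs from the flow of $\tilde f$ by $O(e^{-c/\eps})$. Adjusting a constant on each component of $\mathcal O$, we also have $|\tilde K-K|\le C\eps^{2s-1}$ there. In the variables $(z,u)$, on $\mathcal D_{3\rho}$ with a small fixed $\rho$,
\[
\tilde f=\eps^{-1}R+g+\eps^{2s-2}g_1,\qquad|g_1|\le C .
\]

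\emph{Step 2: normal coordinates.} Apply Lemma~\ref{lem:avg} to $Y=g+\tau g_1$ for complex $|\tau|\le1$. On $\{u=0\}$ the map $T_Y-\mathrm{id}$ is holomorphic in $\tau$ and of size $O(\eps)$. It vanishes at $\tau=0$, because $g$ is tangent to that set. Let $T$ be the map for $\tau=\eps^{2s-2}$. By the Schwarz lemma, $T(Z,0)=(Z,0)+O(\eps^{2s-1})$.

Write $(z,u)=T(Z,U)$. By \eqref{eq:f}, the $z$-component of $\mathcal Sg$ is $-G^{-1}Ju=\Omega^{-1}u$. Since $s\ge2$, Cauchy's estimate on $\mathcal D_{\rho/2}$ gives
\begin{equation}\label{eq:DT}
T'=I+O(\eps),\qquad\frac{\partial z}{\partial U}=\eps\,\Omega(Z)^{-1}+O(\eps^2).
\end{equation}
So $(Z,U)$ are coordinates on $\mathcal D_{\rho/4}$, and
\begin{equation}\label{eq:uU}
|u-U|\le C\eps|U|+C\eps^{2s-1}.
\end{equation}

\emph{Step 3: a definite adiabatic invariant.} Let $\Theta=p\cdot\dd z=(\theta+\eps u)\cdot\dd z$. For real $(Z,U)\in\mathcal D_{\rho/2}$ define Kruskal's loop integral
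\[
\mathcal A(Z,U)=\eps^{-2}\oint T^*\Theta,
\]
taken over the circle $t\mapsto r_t(Z,U)$. We have
\[
\dd\Theta\big((\dot z_1,\dot u_1),(\dot z_2,\dot u_2)\big)=\dot z_1^T\Omega\dot z_2+\eps(\dot u_1\cdot\dot z_2-\dot u_2\cdot\dot z_1).
\]
By \eqref{eq:DT} and the skew-symmetry of $\Omega$, it follows that
\[
T^*\dd\Theta\big((0,U_1),(0,U_2)\big)=\eps^2(-1+2)\,U_1^T\Omega^{-1}U_2+O(\eps^3|U_1||U_2|).
\]
The circle bounds the disc $\{(Z,\,t_1U+t_2JU):t_1^2+t_2^2\le1\}$, and $\Omega^{-1}J=G^{-1}$. Stokes' theorem gives
\begin{equation}\label{eq:def}
\mathcal A=\pi\,U^TG^{-1}U+O(\eps|U|^2),\qquad\text{so that}\qquad c|U|^2\le\mathcal A\le C|U|^2 .
\end{equation}

Write $T^*\tilde f=\bar f+Y_*$ with $\bar f=\eps^{-1}R+\bar Y$. The flow of $\bar f$ commutes with $r_t$, so the derivative of $\mathcal A$ along $\bar f$ is $\eps^{-2}\oint\pounds_{\bar f}T^*\Theta$, where $\pounds$ is the Lie derivative. Since $\tilde f$ is Hamiltonian, $\pounds_{\bar f+Y_*}T^*\Theta$ is exact. Hence the derivative of $\mathcal A$ along $T^*\tilde f$ equals
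\[
\dd\mathcal A(Y_*)-\eps^{-2}\oint\pounds_{Y_*}T^*\Theta=O(\eps^{-2}e^{-c/\eps}).
\]

\emph{Step 4: induction.} Suppose that $z_j\in\mathcal K$ and $|u_j|\le\eps$. In time $h$ the flow of $\tilde f$ moves $(z_j,u_j)$ by $O(\eps)$, so the arc stays in $\mathcal D_{\rho/4}$ and in $\mathcal O$. Along it $\tilde K$ is constant and $\mathcal A$ changes by an exponentially small amount. The next iterate is exponentially close to the end of the arc, and the gradients of $\tilde K$ and $\mathcal A$ are bounded by powers of $1/\eps$. So each of them changes by at most $Ce^{-2c_1/\eps}$ during the step, for some $c_1>0$.

Initially $u_0=0$, so $\mathcal A=O(\eps^{4s-2})$ by \eqref{eq:uU} and \eqref{eq:def}. For $e^{c_1/\eps}+1$ steps the accumulated change is $O(e^{-c_1/\eps})$, so this bound on $\mathcal A$ persists. Using \eqref{eq:def} and \eqref{eq:uU} again, we get
\[
|u|\le C\eps^{2s-1}
\]
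at the iterates and along the arcs. For small $\eps$ this is less than $\eps$, which closes the induction.

The first estimate of the theorem now follows from $p-\theta=\eps u$. The second follows from $H=K-\eps K_1=\tilde K+O(\eps^{2s-1})$. Along each arc $\dot z=X(z)+O(\eps^{2s-1})$, by \eqref{eq:f} and Step~1, and Gronwall's inequality gives the third.
\end{proof}

\section{Conclusion}

Treating the derivatives of a symplectic potential as independent variables, constrained by multipliers, shows that point values cannot express a general $\dd\theta$ in fewer than $2d$ canonical variables. As a result there is no general-purpose one-step method that preserves $\dd\theta$, and no general-purpose degenerate variational integrator. The phase space of the discrete HP principle has the least possible dimension. On that space, a penalized Lagrangian gives integrators of any order whose parasitic modes stay small over exponentially long times.

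The scope of these results is as follows.
\begin{itemize}
\item The lower bounds concern methods that work for an open set of potentials. They leave room for methods adapted to one structure or one gauge.
\item Exact integrals of the data are not point values. For $d=2$ a single integral produces Darboux coordinates. We have not determined whether integrals suffice for $d\ge4$.
\item Theorem~\ref{thm:dim} assumes analytic equations that remain regular at $h=0$, and an invariant form that is itself a finite formula. It does not address forms defined only by an infinite process.
\end{itemize}

\begin{thebibliography}{99}

\bibitem[B\"acklund(1876)]{Ba1876}
B\"acklund, A.~V. [1876], Ueber Fl\"achentransformationen. {\em Math. Ann.}, {\bf 9}, 297--320.

\bibitem[Benettin \& Giorgilli(1994)]{BeGi1994}
Benettin, G., and A.~Giorgilli [1994], On the Hamiltonian interpolation of near-to-the-identity symplectic mappings with application to symplectic integration algorithms. {\em J. Stat. Phys.}, {\bf 74}, 1117--1143.

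\bibitem[Bou-Rabee \& Marsden(2009)]{BoMa2009}
Bou-Rabee, N., and J.~E.~Marsden [2009], Hamilton-Pontryagin integrators on Lie groups Part I: Introduction and structure-preserving properties. {\em Found. Comput. Math.}, {\bf 9}, 197--219; arXiv:0801.0996.

\bibitem[Burby et al.(2022)]{BuFiEl2022}
Burby, J.~W., J.~M.~Finn, and C.~L.~Ellison [2022], Improved accuracy in degenerate variational integrators for guiding center and magnetic field line flow. {\em J. Plasma Phys.}, {\bf 88}; arXiv:2103.05566.

\bibitem[Burby \& Hirvijoki(2021)]{BuHi2021}
Burby, J.~W., and E.~Hirvijoki [2021], Normal stability of slow manifolds in nearly periodic Hamiltonian systems. {\em J. Math. Phys.}, {\bf 62}, 093506.

\bibitem[Burby et al.(2023)]{BuHiLe2023}
Burby, J.~W., E.~Hirvijoki, and M.~Leok [2023], Nearly periodic maps and geometric integration of noncanonical Hamiltonian systems. {\em J. Nonlinear Sci.}, {\bf 33}, 38.

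\bibitem[Cosserat(2023)]{Co2023}
Cosserat, O. [2023], Symplectic groupoids for Poisson integrators. {\em J. Geom. Phys.}, {\bf 186}, 104751.

\bibitem[Court\`es et al.(2025)]{Cou2025}
Court\`es, C., E.~Franck, M.~Kraus, L.~Navoret, and L.~Tr\'emant [2025], Neural non-canonical Hamiltonian dynamics for long-time simulations. arXiv:2510.01788.

\bibitem[Ellison et al.(2018)]{El2018}
Ellison, C.~L., J.~M.~Finn, J.~W.~Burby, M.~Kraus, H.~Qin, and W.~M.~Tang [2018], Degenerate variational integrators for magnetic field line flow and guiding center trajectories. {\em Phys. Plasmas}, {\bf 25}, 052502; arXiv:1801.07240.

\bibitem[Ge \& Marsden(1988)]{GeMa1988}
Ge, Z., and J.~E.~Marsden [1988], Lie-Poisson Hamilton-Jacobi theory and Lie-Poisson integrators. {\em Phys. Lett. A}, {\bf 133}, 134--139.

\bibitem[Hairer et al.(2006)]{HaLuWa2006}
Hairer, E., C.~Lubich, and G.~Wanner [2006], {\em Geometric Numerical Integration}, second edition. Springer.

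\bibitem[Iserles et al.(2007)]{IsQuTs2007}
Iserles, A., G.~R.~W.~Quispel, and P.~S.~P.~Tse [2007], B-series methods cannot be volume-preserving. {\em BIT}, {\bf 47}, 351--378.

\bibitem[Karas\"ozen(2004)]{Ka2004}
Karas\"ozen, B. [2004], Poisson integrators. {\em Math. Comput. Modelling}, {\bf 40}, 1225--1244.

\bibitem[Kraus(2017)]{Kr2017}
Kraus, M. [2017], Projected variational integrators for degenerate Lagrangian systems. arXiv:1708.07356.

\bibitem[Kruskal(1962)]{Kru1962}
Kruskal, M. [1962], Asymptotic theory of Hamiltonian and other systems with all solutions nearly periodic. {\em J. Math. Phys.}, {\bf 3}, 806--828.

\bibitem[Neishtadt(1984)]{Ne1984}
Neishtadt, A.~I. [1984], The separation of motions in systems with rapidly rotating phase. {\em J. Appl. Math. Mech.}, {\bf 48}, 133--139.

\bibitem[Olver(1993)]{Ol1993}
Olver, P.~J. [1993], {\em Applications of Lie Groups to Differential Equations}, second edition. Springer.

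\bibitem[Qin \& Guan(2008)]{QiGu2008}
Qin, H., and X.~Guan [2008], Variational symplectic integrator for long-time simulations of the guiding-center motion of charged particles in general magnetic fields. {\em Phys. Rev. Lett.}, {\bf 100}, 035006.

\bibitem[Rowley \& Marsden(2002)]{RoMa2002}
Rowley, C.~W., and J.~E.~Marsden [2002], Variational integrators for degenerate Lagrangians, with application to point vortices. {\em Proc. 41st IEEE Conf. on Decision and Control}, 1521--1527.

\bibitem[Tyranowski \& Desbrun(2019)]{TyDe2019}
Tyranowski, T.~M., and M.~Desbrun [2019], Variational partitioned Runge-Kutta methods for Lagrangians linear in velocities. {\em Mathematics}, {\bf 7}, 861; arXiv:1401.7904.

\end{thebibliography}
\end{document}
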